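\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\operatorname{cyc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Milnor degree of 3-manifolds with torsion in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

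\begin{abstract}
The Milnor degree of a closed 3-manifold records how many Milnor invariants can be made to vanish in a surgery presentation. We express it, for arbitrary first homology, in terms of the fundamental class in a nilpotent quotient of a free product of cyclic groups. It is therefore a homology cobordism invariant, and one can decide whether it exceeds a given number. As an application, we answer a question of Cochran and Melvin: a manifold with cyclic first homology has Milnor degree one or infinity. This determines the degree of every lens space. Finally we find all the Milnor degrees that occur with a prescribed first homology group, except for even degrees at least 8 in three families of two-generator groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

We study the Milnor degree $\mu_M$ of a closed, connected, oriented 3-manifold $M$. The Milnor degree $\mu_L$ of a link $L$ is the length, minus one, of its first nonzero $\overline{\mu}$-invariant \cite{Milnor}, and it is $\infty$ if all these invariants vanish. Cochran and Melvin \cite{CM1, CM} defined
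\[
\mu_M=\sup\,\{\mu_L \mid M \text{ is obtained by integral surgery on } L\subset S^3\}.
\]
They showed that $\mu_M\geq 2$ exactly when the linking form of $M$ is \emph{semisimple}, meaning an orthogonal sum of cyclic forms $(\pm 1/n)$. When $H_1(M)$ is torsion-free, they computed $\mu_M$ from the lower central series of $\pi_1(M)$. In the presence of torsion they obtained bounds from Massey products and quantum invariants, but the degree remained unknown even for the lens space $L(10,3)$. They asked whether a manifold with finite cyclic first homology can have finite Milnor degree greater than one \cite[Question 1.13]{CM}. More generally, they considered the \emph{Milnor set} $\mu_A$ of a finitely generated abelian group $A$, which consists of the finite Milnor degrees of manifolds with first homology $A$.

Our results fall into three groups:
\begin{itemize}
\item[$(i)$] We give an algebraic criterion for the inequality $\mu_M\geq k$, valid for every $M$ (Theorem \ref{T:criterion}). It implies homology cobordism invariance and decidability (Corollary \ref{C:invariance}).
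\item[$(ii)$] We answer the question of Cochran and Melvin in the negative (Theorem \ref{T:cyclic}).
\item[$(iii)$] We determine $\mu_A$ whenever the minimal number of generators of $A$ is not two, and for most two-generator groups (Theorem \ref{T:sets}). We also compute $\mu_M$ whenever $H_1(M)\cong\Z_2\oplus\Z_2$, where only odd finite degrees occur (Theorem \ref{T:dihedral}).
\end{itemize}

The use of fundamental classes in nilpotent quotients goes back to Turaev \cite{Turaev}. Cochran, Gerges, and Orr \cite{CGO} used them to classify surgery equivalence, and part $(i)$ adapts their bordism argument. The work of Cha and Orr \cite{ChaOrr} is also related. Part $(iii)$ extends the computations of $\mu_A$ in \cite{CM} for free abelian groups and for certain cyclic groups, including those of prime power order. It also refines the theorem of \cite{CM} that every degree occurs with every first Betti number.

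\subsection{Overview of results}
Write $G=G_1\supset G_2\supset\cdots$ for the lower central series of a group $G$, and put $\Z_0=\Z$. Let $F$ be the free group on $x_1,\dots,x_r$, with $r\geq1$. For $\n=(n_1,\dots,n_r)\in\Z^r$, let $N(\n)$ be the result of surgery on the unlink with framings $\n$. Set
\[
\Pi=\pi_1N(\n)=\langle x_1,\dots,x_r\mid x_1^{n_1},\dots,x_r^{n_r}\rangle,
\qquad \Gamma(\n,k)=\Pi/\Pi_k .
\]
We also write $[N(\n)]$ for the image of the fundamental class in $H_3(\Gamma(\n,k))$. Homology has integer coefficients unless otherwise stated.

\begin{thm}\label{T:criterion}
Let $k\geq2$ and $\n\in\Z^r$. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is obtained by surgery with framings $\n$ on a link of Milnor degree at least $k$ in an integral homology sphere.
\item[(b)] There is a homomorphism $\varphi\colon\pi_1M\to\Gamma(\n,k)$, inducing an isomorphism on $H_1$, such that
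\begin{equation}\label{eq:criterion}
\varphi_*[M]-[N(\n)]\ \in\ \operatorname{im}\bigl(H_3(F/F_k)\to H_3(\Gamma(\n,k))\bigr).
\end{equation}
\end{itemize}
Thus $\mu_M\geq k$ if and only if (b) holds for some $\n$.
\end{thm}

In the torsion-free case, an isomorphism between $\pi_1M/(\pi_1M)_k$ and $\Gamma(\n,k)$ already implies $\mu_M\geq k$ \cite[Section 2]{CM}. With torsion this fails, even when the linking form is semisimple; see Example \ref{Ex:prism}.

\begin{cor}\label{C:invariance}\
\begin{itemize}
\item[(a)] The Milnor degree is invariant under homotopy equivalence and under topological integral homology cobordism.
\item[(b)] There is an algorithm which decides, given a triangulation of $M$ and an integer $k$, whether $\mu_M\geq k$.
\end{itemize}
\end{cor}

Our next result answers \cite[Question 1.13]{CM}.

\begin{thm}\label{T:cyclic}
Suppose $H_1(M)$ is cyclic. Then $\mu_M=\infty$ if the linking form of $M$ is semisimple, and $\mu_M=1$ otherwise.
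\end{thm}

By \cite[Proposition 1.7]{CM}, it follows that $L(n,q)$ has infinite degree exactly when $n$ is a product of pairwise coprime integers $n_i$ such that each $qn/n_i$ is plus or minus a square modulo $n_i$. All other lens spaces have degree one.

We now turn to Milnor sets. Degree one is governed by the linking form \cite[Corollary 1.4]{CM}, so we consider higher degrees.

\begin{thm}\label{T:sets}
Let $A$ be a finitely generated abelian group whose minimal number of generators is $r$, and let $d\geq2$.
\begin{itemize}
\item[(a)] If $r\leq1$, then $d\notin\mu_A$.
\item[(b)] If $r\geq3$, then $d\in\mu_A$.
\item[(c)] If $r=2$, write $A=\Z_a\oplus\Z_b$ with $a\mid b$. Then $\mu_A$ contains every odd $d$ and none of $2,4,6$. If $a\notin\{2,3,6\}$, it contains every even $d\geq8$.
\end{itemize}
\end{thm}

The last assertion does not hold for all $a$, as our final result shows.

\begin{thm}\label{T:dihedral}
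Suppose $H_1(M)\cong\Z_2\oplus\Z_2$ and the linking form of $M$ is semisimple. Then $\mu_M$ is the supremum of the odd integers $k\geq3$ for which $\pi_1M$ maps onto the dihedral group of order $2^k$. The Milnor set of $\Z_2\oplus\Z_2$ is the set of odd positive integers.
\end{thm}

For the other groups with $a\in\{2,3,6\}$, we do not determine which even degrees $d\geq8$ occur.

\subsection{Organization of the paper}
Section \ref{S:background} recalls what we need about Milnor invariants and computes the fundamental class of a Dehn filling.

Section \ref{S:criterion} contains the proofs of Theorem \ref{T:criterion}, Corollary \ref{C:invariance}, and Theorem \ref{T:cyclic}. It ends with a way to raise the Milnor degree by working at one prime at a time.

In Section \ref{S:sets}, we establish two upper bounds for $\mu_M$ and prove Theorem \ref{T:sets}. Section \ref{S:dihedral} contains the proof of Theorem \ref{T:dihedral} and some examples.

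Appendix \ref{A:words} collects the calculations with Lie brackets used in Sections \ref{S:sets} and \ref{S:dihedral}.

\section{Milnor invariants and nilpotent quotients}\label{S:background}

In Section \ref{S:words}, we encode the first Milnor invariants of a link by a polynomial that is invariant under cyclic rotation. In Section \ref{S:filling}, we compare two Dehn fillings of a link exterior.

\subsection{Milnor words and their leading terms}\label{S:words}
Let $L$ be an oriented $r$-component link in an integral homology sphere. Let $G$ be the fundamental group of its exterior, with meridians $m_i$ and preferred longitudes $\ell_i$. Fix an integer $j$ larger than all the degrees under discussion. The longitudes are represented modulo $G_j$ by \emph{Milnor words} in $F$, also denoted $\ell_i$, and $x_i\mapsto m_i$ gives a presentation
\[
G/G_j\cong\langle x_1,\dots,x_r\mid [x_i,\ell_i],\ F_j\rangle .
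\]
We have $\mu_L\geq k$ if and only if all the Milnor words lie in $F_k$ \cite[Lemma 2.1]{CM}. If $M$ is the surgery on $L$ with framings $\n$ and $\pi=\pi_1M$, then
\begin{equation}\label{eq:presentation}
\pi/\pi_j\cong\langle x_1,\dots,x_r\mid x_i^{n_i}\ell_i,\ F_j\rangle .
\end{equation}
In particular, $\mu_L\geq k$ implies $\pi/\pi_k\cong\Gamma(\n,k)$. The value of $\mu_M$ does not change if $S^3$ is replaced in its definition by any other integral homology sphere \cite[Appendix A]{CM}.

Suppose $\mu_L\geq d\geq2$. Under the Magnus expansion $x_i\mapsto1+X_i$, the word $\ell_i$ becomes $1+\lambda_i$ plus terms of degree greater than $d$. Here $\lambda_i$ is an element of degree $d$ in the free Lie ring on $X_1,\dots,X_r$. The cyclic symmetry of Milnor invariants is the equation
\begin{equation}\label{eq:cyclic}
\sum_i\,[X_i,\lambda_i]=0 .
\end{equation}
Equivalently, the \emph{leading term} $w=\sum X_i\lambda_i=\sum\lambda_iX_i$ is invariant under cyclic rotation of words. Its coefficients are the Milnor invariants of length $d+1$. The leading term of a sublink is found by setting the other variables equal to zero. We use two known facts.
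\begin{itemize}
\item[(M1)] Every solution of \eqref{eq:cyclic} in degree $d$ comes from the closure in $S^3$ of a string link of degree at least $d$ \cite{Orr, HL}.
\item[(M2)] There are no nonzero solutions if $r=1$, or if $r=2$ and $d\in\{2,4,6\}$; see \cite{Orr} and \cite[Section 2]{CM}.
\end{itemize}

\subsection{The fundamental class of a Dehn filling}\label{S:filling}
Let $E$ be a compact, connected, oriented 3-manifold bounded by tori $T_1,\dots,T_r$. Give each $T_i$ a basis $(m_i,\ell_i)$, oriented as for a link exterior. Write $E(\n)$ for the filling along the slopes $n_im_i+\ell_i$.

\begin{lem}\label{L:filling}
Let $\Lambda$ be a group with chosen elements $x_1,\dots,x_r$, and let $\theta\colon\Lambda\to\Gamma$ be a homomorphism killing each $x_i^{n_i}$. Suppose $\rho\colon\pi_1E\to\Lambda$ sends $m_i$ to a conjugate of $x_i$ and $\ell_i$ to $1$. Then the induced homomorphisms $\pi_1E(\n)\to\Gamma$, $\pi_1N(\n)\to\Gamma$, and $\pi_1E(\mathbf 0)\to\Lambda$ satisfy
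\[
[E(\n)]=[N(\n)]+\theta_*[E(\mathbf 0)]\quad\in\quad H_3(\Gamma).
\]
\end{lem}

\begin{proof}
Represent $\rho$ by a map $E\to B\Lambda$. Since $B\Lambda$ is aspherical, we may assume that on $T_i$ this map collapses $\ell_i$ and then follows a fixed loop representing $x_i$. Let $V_i$ and $V_i^0$ be the solid tori of the two fillings. The map on $T_i$ extends over $V_i^0$, and its composite with $B\theta$ extends over $V_i$. Hence
\[
[E(\n)]-\theta_*[E(\mathbf 0)]=\sum_i\,[V_i\cup_{T_i}-V_i^0].
\]
The right side does not depend on $E$ or $\rho$, so we may evaluate it on the exterior of the unlink. There the second term on the left factors through $H_3(F)=0$, and the first is $[N(\n)]$.
\end{proof}

\section{The Milnor degree from the fundamental class}\label{S:criterion}

We prove the surgery criterion in Section \ref{S:proof-criterion} and draw its first consequences in Sections \ref{S:proof-invariance} and \ref{S:proof-cyclic}. In Section \ref{S:local}, we combine it with localization.

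\subsection{Proof of Theorem \ref{T:criterion} (the surgery criterion)}\label{S:proof-criterion}

\begin{restated}{Theorem \ref{T:criterion}}
Let $k\geq2$ and $\n\in\Z^r$. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is obtained by surgery with framings $\n$ on a link of Milnor degree at least $k$ in an integral homology sphere.
\item[(b)] Some $\varphi\colon\pi_1M\to\Gamma(\n,k)$ induces an isomorphism on $H_1$ and satisfies \eqref{eq:criterion}.
\end{itemize}
Thus $\mu_M\geq k$ if and only if (b) holds for some $\n$.
\end{restated}

\begin{proof}
Put $\Lambda=F/F_k$ and $\Gamma=\Gamma(\n,k)$. If (a) holds, then $G/G_k\cong\Lambda$, and the longitudes are trivial in this quotient. Lemma \ref{L:filling} gives (b).

Now assume (b). Since $\Gamma$ is nilpotent and $\varphi$ is onto on $H_1$, the map $\varphi$ is onto. Recall that oriented bordism agrees with homology in dimension 3. By \eqref{eq:criterion}, there is a closed, connected, oriented 3-manifold $Z$ with a homomorphism $\pi_1Z\to\Lambda$ such that $[Z]$ maps to $\varphi_*[M]-[N(\n)]$. Let $E'$ be the interior connected sum of $Z$ with the exterior of the unlink. It comes with a surjection
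\[
\rho'\colon\pi_1E'=F*\pi_1Z\longrightarrow\Lambda .
\]
The manifold $M'=E'(\n)=N(\n)\,\#\,Z$ has the same class in $H_3(\Gamma)$ as $M$. So there is a connected oriented bordism $W$ from $M'$ to $M$ over $B\Gamma$.

\medskip
{\bf Step 1: Removing handles of odd index.} This step follows \cite{CGO}. Build $W$ from $M'\times[0,1]$ with handles of index 1, 2, and 3. Since $\pi_1M'\to\Gamma$ is onto, the core of each 1-handle can be closed up by an arc in $M'\times[0,1]$ to an embedded circle that is trivial in $\Gamma$. Surgery on this circle replaces the 1-handle by a trivially attached 2-handle. The boundary is unchanged, and the homomorphism to $\Gamma$ descends to the new bordism. Turning $W$ upside down and using the surjectivity of $\varphi$, we remove the 3-handles in the same way.

Thus $M$ is obtained from $M'$ by surgery on a framed link $J$ whose components are trivial in $\Gamma$. The homomorphisms from $\pi_1M$ and $\pi_1M'$ to $\Gamma$ agree, up to conjugation, on $\pi_1(M'-J)$.

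\medskip
{\bf Step 2: Lifting the surgery to $\Lambda$.} Isotope $J$ into $E'$. The image of each component under $\rho'$ lies in the kernel of $\Lambda\to\Gamma$, so it is a product of conjugates of the elements $x_i^{\pm n_i}$. The curve $n_im_i+\ell_i$ maps to $x_i^{n_i}$ and bounds a meridian disk of the $i$-th filling torus. Banding a component of $J$ to a copy of this curve is therefore an isotopy of $J$ in $M'$. Since $\rho'$ is onto, we can choose the band so as to multiply the image of the component by any conjugate of $x_i^{\pm n_i}$. After finitely many such moves, every component of $J$ is trivial in $\Lambda$.

Let $E$ be the result of surgery on $J\subset E'$. Then $M=E(\n)$, and $\rho'$ induces a homomorphism $\rho\colon\pi_1E\to\Lambda$ which covers $\varphi$ up to conjugation. It sends $m_i$ to a conjugate of $x_i$ and $\ell_i$ to $1$.

\medskip
{\bf Step 3: Recognizing a link exterior.} The classes $m_i$ split $\rho_*\colon H_1(E)\to\Z^r$, so $H_1(E)=\Z^r\oplus K$ with $K=\ker\rho_*$. Since $\varphi$ is injective on $H_1$, the group $K$ dies in $H_1(M)$. It thus lies in the span of the filling slopes, and $H_1(\partial E)\to H_1(E)$ is onto. Consequently
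\[
H^2(E)\cong H_1(E,\partial E)\cong\widetilde H_0(\partial E)\cong\Z^{r-1}.
\]
So $H_1(E)$ is torsion-free, and it has rank $r$ because $\chi(E)=0$. Hence $K=0$. In particular, each $\ell_i$ is nullhomologous in $E$.

Filling $E$ along the $m_i$ now gives an integral homology sphere. The cores of the filling form a link $L$ with meridians $m_i$ and preferred longitudes $\ell_i$, and $M$ is the surgery on $L$ with framings $\n$. Consider the composite
\[
F/F_k\longrightarrow G/G_k\overset{\rho}{\longrightarrow}F/F_k ,
\]
where the first map sends $x_i$ to $m_i$. It is the identity on $H_1$ and hence onto. Finitely generated nilpotent groups are Hopfian, so it is an automorphism. It kills the Milnor words, which therefore lie in $F_k$. This proves (a).

The final assertion holds because $\mu_M$ can be computed in any integral homology sphere.
\end{proof}

\begin{rem}\label{R:units}
If $r\geq2$, deleting an entry $\pm1$ from $\n$ changes neither $N(\n)$, nor $\Gamma(\n,k)$, nor the image in \eqref{eq:criterion}. So if $H_1(M)\neq0$, we need only consider vectors with no entry $\pm1$. Only finitely many of these satisfy $\bigoplus\Z_{|n_i|}\cong H_1(M)$.
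\end{rem}

\subsection{Proof of Corollary \ref{C:invariance} (invariance and decidability)}\label{S:proof-invariance}

\begin{proof}
Condition (b) of Theorem \ref{T:criterion} depends only on the oriented homotopy type of $M$. Taking mirror images of surgery links shows that $\mu_M$ does not depend on the orientation. Next let $W$ be a homology cobordism from $M$ to $M'$. By Stallings' theorem \cite{Stallings}, both inclusions induce isomorphisms on all lower central quotients of fundamental groups. So $\varphi$ extends over $\pi_1W$ and restricts to $\pi_1M'$, and the two fundamental classes have the same image. This proves part (a).

For part (b), we may assume $k\geq2$. We may also assume $H_1(M)\neq0$, since homology spheres have infinite degree. By Remark \ref{R:units}, it suffices to test a single $\n$. Put $\Gamma=\Gamma(\n,k)$. If a suitable $\varphi$ exists, then $\pi/\pi_k\cong\Gamma$ by Theorem \ref{T:criterion} and \eqref{eq:presentation}, and $\varphi$ induces such an isomorphism by the Hopf property. There are algorithms which decide whether two finitely generated nilpotent groups are isomorphic, produce an isomorphism if so, and give a finite generating set for the automorphism group \cite{GS, Segal}. The groups $H_3$ and the maps between them can be computed from the finite-type resolutions associated to polycyclic series \cite{Wall}.

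It remains to decide whether a given $\operatorname{Aut}(\Gamma)$-orbit in $H_3(\Gamma)$ meets the coset specified by \eqref{eq:criterion}. The subgroup of $F/F_k$ generated by the $x_i$ with $n_i=0$ maps isomorphically onto the quotient of $\Gamma$ by its finite torsion subgroup. Hence the image in \eqref{eq:criterion} has some finite index $e$. We can therefore work in the finite group $H_3(\Gamma)/eH_3(\Gamma)$, where the orbit can be listed.
\end{proof}

\subsection{Proof of Theorem \ref{T:cyclic} (homology lens spaces)}\label{S:proof-cyclic}

\begin{restated}{Theorem \ref{T:cyclic}}
Suppose $H_1(M)$ is cyclic. Then $\mu_M=\infty$ if the linking form of $M$ is semisimple, and $\mu_M=1$ otherwise.
\end{restated}

\begin{proof}
By \cite[Corollary 1.4]{CM}, we must show that $\mu_M\geq2$ implies $\mu_M=\infty$. Choose $\n$ and $\varphi$ as in Theorem \ref{T:criterion} with $k=2$. The group $\Gamma(\n,2)$ is cyclic, so the homomorphism $F/F_2\to\Gamma(\n,2)$ factors through $\Z$ and vanishes on $H_3$. Thus $\varphi_*[M]=[N(\n)]$. A nilpotent group with cyclic abelianization is cyclic, so $\Gamma(\n,k)=\Gamma(\n,2)$ for all $k\geq2$. The same $\varphi$ therefore satisfies \eqref{eq:criterion} for every $k$.
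\end{proof}

\subsection{Raising the degree one prime at a time}\label{S:local}
We use the localization $G\to G_{(p)}$ of a nilpotent group at a prime $p$ \cite{HMR}. Its kernel consists of the torsion elements of order prime to $p$. Elements of $G_{(p)}$ have unique roots of every order prime to $p$, and $H_3(G_{(p)})=H_3(G)\otimes\Z_{(p)}$.

\begin{prop}\label{P:local}
Let $M$ be the surgery with framings $\n$ on a link $L$ of degree at least $d\geq2$. For each prime $p$, let $L_p$ be the sublink of components with $p\mid n_i$. If every $L_p$ has degree at least $d+1$, then $\mu_M\geq d+1$.
\end{prop}

\begin{proof}
Put $\Lambda=F/F_{d+1}$ and $\Gamma=\Gamma(\n,d+1)$. Then $G/G_{d+1}\cong\Lambda$, and each $\ell_i$ is central in $\Lambda$. Let $\Lambda^p\subset\Lambda$ be generated by the $x_i$ with $p\mid n_i$, and let $\kappa_p\colon\Lambda\to\Lambda^p$ be the retraction killing the other generators. The hypothesis says that $\kappa_p(\ell_i)=1$ whenever $p\mid n_i$.

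If $p\nmid n_i$, then $x_i$ dies in $\Gamma_{(p)}$. So $\Lambda\to\Gamma_{(p)}$ factors through $\kappa_p$, and the image $\bar\ell_i\in\Gamma$ of $\ell_i$ dies in $\Gamma_{(p)}$ for every $p\mid n_i$. Thus $\bar\ell_i=1$ if $n_i=0$, and $\bar\ell_i$ has finite order prime to $n_i$ if $|n_i|\geq2$. In every case, including $n_i=\pm1$, some power $c_i$ of $\bar\ell_i$ satisfies $c_i^{n_i}\bar\ell_i=1$.

Because the $c_i$ are central, the homomorphism $\Lambda\to\Gamma$ given by $x_i\mapsto x_ic_i$ agrees with the projection on commutators. It kills each $x_i^{n_i}\ell_i$, so it defines $\varphi\colon\pi_1M\to\Gamma$. This map is an isomorphism on $H_1$ because $c_i\in\Gamma_2$.

It suffices to check \eqref{eq:criterion} after tensoring with each $\Z_{(p)}$. Let $E_p$ be the exterior of $L$ with the surgery tori filled in for the indices with $p\nmid n_i$. Define $\rho_p\colon\Lambda\to\Lambda^p_{(p)}$ by
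\[
\rho_p(x_i)=\begin{cases} x_i & \text{if } p\mid n_i,\\ \kappa_p(\ell_i)^{-1/n_i} & \text{if } p\nmid n_i.\end{cases}
\]
The elements in the second line are central, so $\rho_p$ agrees with $\kappa_p$ on commutators. Hence $\rho_p$ kills $x_i^{n_i}\ell_i$ when $p\nmid n_i$, and it kills $\ell_i$ when $p\mid n_i$. It therefore defines a homomorphism on $\pi_1E_p$ to which Lemma \ref{L:filling} applies. By uniqueness of roots, its composite with $\Lambda^p_{(p)}\to\Gamma_{(p)}$ induces the localization of $\varphi$. The summands of $N(\n)$ with $p\nmid n_i$ contribute nothing to $H_3(\Gamma_{(p)})$. So the localization of $\varphi_*[M]-[N(\n)]$ comes from $H_3(\Lambda^p)\otimes\Z_{(p)}$, as required.
\end{proof}

\section{Upper bounds and Milnor sets}\label{S:sets}

To realize a degree $d$, we need a link of degree $d$ whose surgery admits no better presentation. Section \ref{S:bounds} gives two ways to certify this, and Section \ref{S:proof-sets} applies them.

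Throughout, $M$ is the surgery on an $r$-component link $L$ with framings $\n$, and $p$ is a prime dividing every $n_i$. We assume $\mu_L\geq2$, so that $r=\dim H_1(M;\F_p)$. Let $q_i$ be the largest power of $p$ dividing $n_i$, with $q_i=\infty$ if $n_i=0$. Any other presentation of $M$ by a link of degree at least 2 gives the same list of numbers $q_i$, up to order and up to entries equal to 1.

\subsection{Two upper bounds}\label{S:bounds}
Let $\zeta$ be a primitive $p$-th root of unity, and let $\p=(\zeta-1)\subset\Z[\zeta]$. Call a character $\chi\colon\pi\to\langle\zeta\rangle$ \emph{$d$-free} if there are exactly $p^{dr}$ crossed homomorphisms $\pi\to\Z[\zeta]/\p^d$ for the action given by $\chi$. Let $\nu_d(M)$ be the number of $d$-free characters.

These crossed homomorphisms are the lifts of $\chi$ to the $p$-group $P=\Z[\zeta]/\p^d\rtimes\langle\zeta\rangle$, which has nilpotency class at most $d$. So they can be computed from \eqref{eq:presentation}. A character is $d$-free exactly when the matrix of Fox derivatives
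\[
B_{ij}=\chi\bigl(\partial(x_i^{n_i}\ell_i)/\partial x_j\bigr)
\]
vanishes modulo $\p^d$. Put $t_i=\chi(x_i)-1$, which is either zero or a generator of $\p$. If $\mu_L\geq d$ and we write $\lambda_i=\sum_j(\partial_j\lambda_i)X_j$, then
\begin{equation}\label{eq:fox}
B_{ij}\equiv\delta_{ij}\varepsilon_i+(\partial_j\lambda_i)(t_1,\dots,t_r)\pmod{\p^d},
\qquad
\varepsilon_i=\begin{cases}n_i&\text{if }t_i=0,\\0&\text{if }t_i\neq0.\end{cases}
\end{equation}
Let $e_i$ be the number of values of $\chi(x_i)$ for which $\varepsilon_i\in\p^d$. Thus $e_i=p$ if $n_i\in\p^d$, and $e_i=p-1$ otherwise.

\begin{lem}\label{L:characters}
Let $d\geq2$. If $\nu_d(M)\neq e_1\cdots e_r$, then $\mu_M\leq d$.
\end{lem}

\begin{proof}
If $\mu_M\geq d+1$, then $\pi/\pi_{d+1}\cong\Gamma(\n',d+1)$ for some $\n'$. A homomorphism from this group to a finite $p$-group of class at most $d$ is a choice of $r$ elements $g_i$ with $g_i^{q_i}=1$, where the condition is empty if $q_i=\infty$. The same holds for $\pi_1N(\n)$. Applying this to $P$ and $\langle\zeta\rangle$ gives $\nu_d(M)=\nu_d(N(\n))$, which equals $e_1\cdots e_r$ by \eqref{eq:fox}.
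\end{proof}

The second bound sees beyond metabelian quotients. A \emph{run} in a word is a maximal block of equal letters when the word is written around a circle.

\begin{lem}\label{L:algebra}
Suppose $\mu_L\geq d\geq2$, with leading term $w$, and assume the following.
\begin{itemize}
\item[(i)] Some word $I$, with coefficient prime to $p$ in $w$, involves every variable, and each run of $X_i$ in $I$ is shorter than $q_i$.
\item[(ii)] Either some $q_i$ exceeds $d$, or every run in every word of $w$ has length at most $d-2$.
\end{itemize}
Then $\mu_M=d$.
\end{lem}

\begin{proof}
Let $h_s$ be the dimension of the quotient of $\F_p[\pi]$ by the $(s+1)$-st power of its augmentation ideal. By \eqref{eq:presentation}, this quotient is the free associative algebra on the $X_i$, truncated above degree $s$, modulo the elements
\[
f_i=(1+X_i)^{n_i}-\ell_i^{-1}=u_i(X_i)X_i^{q_i}+(1-\ell_i^{-1}).
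\]
Here $u_i$ is an invertible power series, $X_i^\infty=0$, and $\ell_i$ stands for its Magnus expansion.

Call a word \emph{short} if it has no subword $X_i^{q_i}$. Let $b_s$ be the number of short words of length at most $s$. This number depends only on $H_1(M)$. Let $K_s$ be the span of the words of length at most $s$ which contain some $X_i^{q_i}$ as a proper subword. For a presentation by a link of degree at least $s$, multiplying $1-\ell_i^{-1}$ by any variable gives zero in the truncated algebra. The ideal of relations is then
\begin{equation}\label{eq:ideal}
K_s+\operatorname{span}\{f_i\}.
\end{equation}
These statements also hold for presentations in which some $q_i$ equal 1.

Suppose $M$ has a presentation of degree at least $d+1$. Then $h_d=b_d$. If all $q_i\leq d$, then \eqref{eq:ideal} also gives $h_{d+1}\geq b_{d+1}$. We use $L$ to contradict these conclusions.

First suppose $q_i>d$ for some $i$, and take $s=d$. Then $f_i=\lambda_i$, which is not in $K_d$ by (i). No $\lambda_j$ contains a pure power of a variable. So $f_i$ and the $f_j$ with $q_j\leq d$ are linearly independent modulo $K_d$, and $h_d<b_d$.

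Now suppose all $q_i\leq d$, and take $s=d+1$. The terms of lowest degree of the elements of the relation ideal span a homogeneous ideal of the same dimension. It contains
\[
X_i^{q_i}\ \ (q_i<d),\qquad u_i(0)X_i^d+\lambda_i\ \ (q_i=d),\qquad [X_1,f_1]=[X_1,\lambda_1].
\]
Work modulo the relations of the first kind. Those of the second kind are independent in degree $d$. Multiplying them by a variable gives, for each word of length $d+1$ containing some $X_i^d$ with $q_i=d$, a relation involving that word. By (ii), no other word in this relation has $d$ consecutive equal letters, and neither does any word of $[X_1,\lambda_1]$.

Finally, rotate $I$ so that it begins with $X_1$ and ends with another letter. The resulting short word occurs in $X_1\lambda_1$ with nonzero coefficient and does not occur in $\lambda_1X_1$. So $[X_1,\lambda_1]$ is a further independent relation, and $h_{d+1}<b_{d+1}$.
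\end{proof}

\subsection{Proof of Theorem \ref{T:sets} (Milnor sets)}\label{S:proof-sets}

\begin{restated}{Theorem \ref{T:sets}}
Let $A$ be a finitely generated abelian group whose minimal number of generators is $r$, and let $d\geq2$.
\begin{itemize}
\item[(a)] If $r\leq1$, then $d\notin\mu_A$.
\item[(b)] If $r\geq3$, then $d\in\mu_A$.
\item[(c)] If $r=2$, write $A=\Z_a\oplus\Z_b$ with $a\mid b$. Then $\mu_A$ contains every odd $d$ and none of $2,4,6$. If $a\notin\{2,3,6\}$, it contains every even $d\geq8$.
\end{itemize}
\end{restated}

Part (a) follows from Theorem \ref{T:cyclic}. For the other parts, choose $\n$ with $A\cong\bigoplus\Z_{|n_i|}$ and $n_1\mid n_2\mid\cdots\mid n_r$, and let $p$ be a prime dividing $n_1$. We specify links by their leading terms, using (M1). The symbol $\cyc$ denotes the sum of all cyclic rotations, and Lemma \ref{L:trees} shows that the expressions below give solutions of \eqref{eq:cyclic}.

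\begin{proof}[Proof of Theorem \ref{T:sets}, part (b)]
Following the three-component examples in \cite[Section 2]{CM}, take
\[
w=\cyc\bigl(X_1\ad_{X_2}^{d-1}X_3\bigr).
\]
Then $\lambda_1=\ad_{X_2}^{d-1}X_3$, so $B_{13}\equiv t_2^{d-1}$. A $d$-free character must therefore have $t_2=0$. For $i\neq2$, the element $\lambda_i$ does not involve $X_i$, so $B_{ii}\equiv\varepsilon_i$. Hence $\nu_d(M)\leq\prod_{i\neq2}e_i$. Lemma \ref{L:characters} gives $\mu_M=d$ unless $e_2=1$.

If $e_2=1$, then $p=2$ and $2^d\nmid n_2$. At $t_2=0$, the value of $\partial_2\lambda_2$ is zero for $d\neq3$, because $\lambda_2$ has degree $d-2$ in $X_2$. For $d=3$ it is $2t_1t_3$, which is divisible by 8. Thus $B_{22}\equiv n_2\not\equiv0$, so $\nu_d(M)=0$ and again $\mu_M=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sets}, part (c)]\

{\bf The degrees $2$, $4$, and $6$:} Consider any manifold with first homology $A$, presented by a link of degree at least $d\in\{2,4,6\}$. Each prime divides at most two of the framings. By (M2), Proposition \ref{P:local} applies, so the manifold has degree at least $d+1$.

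\medskip
{\bf Odd degrees:} Let $d=2m+1\geq3$. As for Milnor's two-component links \cite{Milnor}, take
\begin{equation}\label{eq:milnor-link}
\lambda_1=\ad_{X_2}^{d-1}X_1,\qquad
\lambda_2=-\sum_{i=0}^{m-1}(-1)^i\bigl[\ad_{X_2}^{i}X_1,\ \ad_{X_2}^{d-2-i}X_1\bigr].
\end{equation}
Applying $\ad_{X_2}$ to the sum makes it telescope, which verifies \eqref{eq:cyclic}. The terms with $i\geq1$ do not contribute to \eqref{eq:fox}, and
\begin{equation}\label{eq:matrix}
B\equiv\begin{pmatrix}\varepsilon_1&0\\0&\varepsilon_2\end{pmatrix}
+t_2^{d-3}\begin{pmatrix}t_2^2&-t_1t_2\\-t_1t_2&t_1^2\end{pmatrix}\pmod{\p^d}.
\end{equation}
A $d$-free character has $t_1t_2=0$, so $\nu_d(M)\leq2p-1$.

Suppose $p$ is odd. If $e_1=p$, then $2p-1<p(p-1)\leq e_1e_2$. If $e_1=p-1$, then $n_1\notin\p^d$, so the trivial character is not $d$-free. After changing the sign of $n_1$ if necessary, neither is the character with $(t_1,t_2)=(0,\zeta-1)$. Then $\nu_d(M)\leq2p-3<(p-1)^2\leq e_1e_2$. In both cases $\mu_M=d$ by Lemma \ref{L:characters}.

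Suppose $p=2$. If $q_1>d$, apply Lemma \ref{L:algebra} to the word $X_1X_2^{d-1}X_1$, whose coefficient is 1. Otherwise $q_1\leq d<2^{d-1}$. Then $e_1=1$, and $B_{11}\not\equiv0$ whenever $t_1=0$. The only character that can be $d$-free has $(t_1,t_2)=(-2,0)$, so Lemma \ref{L:characters} applies if $e_2=2$. At this character, $B_{22}\equiv n_2$ for $d\geq5$ and $B_{22}\equiv n_2+4$ for $d=3$. So the Lemma also applies if $e_2=1$, except when $d=3$ and $(q_1,q_2)=(2,4)$.

In this last case, stack two copies of a string link realizing \eqref{eq:milnor-link}, and take the closure. The Artin automorphism of one copy is the identity modulo $F_4$, so it acts trivially on $F_3/F_5$. The new Milnor words are therefore $\ell_i^2$ modulo $F_5$. The new Fox matrix is given modulo 16 by doubling the second summand in \eqref{eq:matrix}. If $t_1t_2\neq0$, its off-diagonal entries are $8$ modulo 16. If $t_i=0$, its $i$-th diagonal entry is $n_i\not\equiv0$ modulo 8. Hence $\nu_4(M)=0$, and $3\leq\mu_M\leq4$. We have excluded degree 4, so $\mu_M=3$.

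\medskip
{\bf Even degrees $d\geq8$:} Write $d=2j+6$, and take the leading term $w_j$ of Lemma \ref{L:even-words}. All its runs have length at most $4\leq d-2$. Since $a\nmid6$, the number $a$ is divisible either by a prime power greater than 4 or by 4. In the first case, let $p$ be that prime and apply Lemma \ref{L:algebra} to the word in Lemma \ref{L:even-words}(a). In the second, let $p=2$ and use the word in Lemma \ref{L:even-words}(b), whose runs have length at most 2.
\end{proof}

\section{Dihedral quotients and examples}\label{S:dihedral}

In Section \ref{S:proof-dihedral}, we compute the image in \eqref{eq:criterion} for $\n=(\pm2,\pm2)$ and odd $k$, and we deduce Theorem \ref{T:dihedral}. Section \ref{S:examples} discusses lens spaces, their connected sums, and prism manifolds.

\subsection{Proof of Theorem \ref{T:dihedral} (first homology $\Z_2\oplus\Z_2$)}\label{S:proof-dihedral}
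For $\n=(\pm2,\pm2)$ and $k\geq2$, the group $D(k)=\Gamma(\n,k)$ is dihedral of order $2^k$, with $x_1$ and $x_2$ as generating reflections. It is known that $H_3(D(k))\cong\Z_2^2\oplus\Z_{2^{k-1}}$ \cite{Handel}. The retractions of $D(k)$ onto $\langle x_1\rangle$ and $\langle x_2\rangle$, each killing the other generator, give a split surjection $H_3(D(k))\to\Z_2^2$. Its kernel $C$ is therefore cyclic of order $2^{k-1}$.

\begin{lem}\label{L:dihedral}
If $k\geq3$ is odd, the image of $H_3(F/F_k)\to H_3(D(k))$ is $C$.
\end{lem}

\begin{proof}
On $F/F_k$, both retractions lift to $\Z$, so the image lies in $C$. Let $Z$ be the zero surgery on a link realizing \eqref{eq:milnor-link} with $d=k$. It comes with homomorphisms $\pi_1Z\to F/F_k\to D(k)$.

The composite does not lift to $D(k+1)$. Indeed, $\ell_1$ is trivial in $\pi_1Z$, but any lift would send it to the commutator $[x_2,[x_2,\dots,[x_2,x_1]\dots]]$ of length $k$. This is the nontrivial central element of $D(k+1)$. So the class $\eta\in H^2(D(k);\F_2)$ of the extension is nonzero on $Z$. Since $H^1(D(k);\F_2)\cong H^1(Z;\F_2)$, Poincar\'e duality gives a class $\alpha\in H^1(D(k);\F_2)$ with $\langle\alpha\eta,[Z]\rangle\neq0$. Thus $[Z]$ is not divisible by 2 in $H_3(D(k))$, and it generates $C$.
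\end{proof}

\begin{restated}{Theorem \ref{T:dihedral}}
Suppose $H_1(M)\cong\Z_2\oplus\Z_2$ and the linking form of $M$ is semisimple. Then $\mu_M$ is the supremum of the odd integers $k\geq3$ for which $\pi_1M$ maps onto $D(k)$. The Milnor set of $\Z_2\oplus\Z_2$ is the set of odd positive integers.
\end{restated}

\begin{proof}
We have $\mu_M\geq3$ by Theorem \ref{T:sets}(c). By Theorem \ref{T:criterion} and Remark \ref{R:units}, whenever $\mu_M\geq d\geq2$ we can write $M=E(\n)$, where $\n=(\pm2,\pm2)$ and $E$ is the exterior of a link of degree at least $d$ in a homology sphere. In particular, $\pi_1M$ then maps onto $D(d)$.

Conversely, let $\varphi\colon\pi_1M\to D(k)$ be onto, with $k\geq3$ odd. Choose $E$ with $d=3$. The images of the two meridians generate $D(k)$, and their squares lie in $D(k)_3$ because $m_i^{\pm2}\ell_i=1$. The square of a generating rotation does not lie in $D(k)_3$. So both images are reflections, and after an automorphism we may assume $\varphi(m_i)=x_i$. Then $\varphi(\ell_i)=1$, and Lemma \ref{L:filling} with $\Lambda=\Gamma=D(k)$ gives
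\[
\varphi_*[M]-[N(\n)]=[E(\mathbf 0)].
\]
Since $H_1(E(\mathbf 0))\cong\Z^2$, both retractions lift to $\Z$ on $\pi_1E(\mathbf 0)$, so this class lies in $C$. Lemma \ref{L:dihedral} and Theorem \ref{T:criterion} give $\mu_M\geq k$.

Next suppose $\mu_M\geq d$ with $d$ even, and choose $E$ for this $d$. By Lemma \ref{L:parity}, the Milnor words are trivial in every metabelian quotient of $F/F_{d+1}$. One such quotient is $D(d+1)$. By \eqref{eq:presentation}, $\pi_1M$ maps onto $D(d+1)$, so $\mu_M\geq d+1$. Thus $\mu_M$ is odd or infinite, and the formula follows.

All odd degrees $d\geq3$ occur by Theorem \ref{T:sets}(c). Degree one occurs for the quotient of $S^3$ by the quaternion group of order 8, whose linking form is alternating and hence not semisimple.
\end{proof}

\subsection{Examples and a question}\label{S:examples}

\begin{example}\label{Ex:lens}
The linking form of $L(10,3)$ is $(1/2)\oplus(1/5)$, so its Milnor degree is infinite. The lower bound given in \cite{CM} was 3. Yet $L(10,3)$ is not integral surgery on a boundary link. If it were, its fundamental group would map onto the free product $\Pi$. All but one of the framings would then be $\pm1$, and the linking form would be $(\pm1/10)$, which it is not.
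\end{example}

\begin{example}\label{Ex:sum}
A connected sum of two lens spaces can have finite degree greater than one. Let $p\equiv1\pmod4$ be prime, let $q$ be a quadratic nonresidue, and put $M=L(p,q)\,\#\,L(p,q)$. Its linking form is isomorphic to $(1/p)\oplus(1/p)$, so $\mu_M\geq3$ by Theorem \ref{T:sets}(c).

We claim that $\mu_M\leq p$. Otherwise, some meridian $m$ of a surgery link has self-linking $\pm1/p$ and satisfies $m^p\in\pi_{p+1}$. In $\F_p[\pi]=\F_p\langle X,Y\rangle/(X^p,Y^p)$, write $m=1+\alpha X+\beta Y+\cdots$. Then $(\alpha X+\beta Y)^p=0$, and the coefficient of an alternating word shows that $\alpha\beta=0$. So $m$ is homologous to a curve in one summand. This would make $\pm q$ a square modulo $p$, a contradiction.
\end{example}

\begin{example}\label{Ex:prism}
Let $Q$ be the generalized quaternion group of order $2^j$, with $j\geq4$. The manifold $S^3/Q$ has first homology $\Z_2\oplus\Z_2$ and bounds the plumbing on the Dynkin diagram $D_n$, where $n=2^{j-2}+2$. Its linking form has an element of self-linking $\pm n/4\equiv1/2$, so it is semisimple. The largest dihedral quotient of $Q$ has order $2^{j-1}$. Hence the Milnor degree is the largest odd integer less than $j$.

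For $j=5$ the degree is 3, although $Q/Q_4\cong D(4)$. So the condition on $H_3$ cannot be dropped from Theorem \ref{T:criterion}.
\end{example}

The proof of Theorem \ref{T:cyclic} produces a separate link for each $k$. In view of Example \ref{Ex:lens}, it is not clear whether one link can serve for all $k$.

\begin{question}
Is $L(10,3)$ obtained by integral surgery on a link all of whose Milnor invariants vanish?
\end{question}

\appendix

\section{Cyclic words from Lie brackets}\label{A:words}

We first recall the standard passage from trivalent trees to solutions of \eqref{eq:cyclic}; see for example \cite{HM}. We then make two calculations in two variables. For a word of length $s$, let $\cyc$ denote the sum of its $s$ cyclic rotations, and extend linearly.

\begin{lem}\label{L:trees}
If $u$ and $v$ are homogeneous elements of the free Lie ring, then $\cyc(uv)=\sum X_i\lambda_i$, where the $\lambda_i$ lie in the free Lie ring and satisfy \eqref{eq:cyclic}.
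\end{lem}

\begin{proof}
By linearity and substitution, we may assume that $u$ and $v$ are Lie monomials in which, taken together, each variable occurs once. The identity $\cyc([a,b]c)=\cyc(a[b,c])$, together with antisymmetry, lets us rewrite $\cyc(uv)$ as $\cyc(X_i\lambda_i)$ for any chosen $i$, with $\lambda_i$ a Lie monomial up to sign. The words beginning with $X_i$ then sum to $X_i\lambda_i$. Equation \eqref{eq:cyclic} expresses invariance under rotation.
\end{proof}

From now on, write $X=X_1$ and $Y=X_2$. Let $\mathcal L''$ be the span of the brackets of two Lie elements of degree at least 2.

\begin{lem}\label{L:parity}
If $(\lambda_1,\lambda_2)$ solves \eqref{eq:cyclic} in even degree $d$, then $\lambda_1,\lambda_2\in\mathcal L''$.
\end{lem}

\begin{proof}
Reversal of words multiplies a Lie element of degree $d$ by $(-1)^{d-1}$. It therefore sends $w=\sum X_i\lambda_i$ to $-\sum\lambda_iX_i=-w$. The reverse of $X^aY^b$ is a rotation of it, so all such words have coefficient zero in $w$. By cyclic symmetry, the words $X^aY^b$ of length $d$ have coefficient zero in each $\lambda_i$.

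Modulo $\mathcal L''$, the Lie elements of degree $d$ are spanned by the brackets $\ad_X^{a-1}\ad_Y^{b-1}[X,Y]$ with $a+b=d$. Such a bracket contains $X^aY^b$ with coefficient $\pm1$, and elements of $\mathcal L''$ contain no word of this form. The claim follows.
\end{proof}

\begin{lem}\label{L:even-words}
Put $z=[X,Y]$, $u=[X,z]$, and $v=[Y,u]$. For $j\geq1$, let $w_j=\cyc(u\ad_z^jv)$, which has degree $2j+7$. Every run in every word of $w_j$ has length at most 4. Moreover,
\begin{itemize}
\item[(a)] the coefficient of $X^4Y(XY)^jY^2$ is $1$;
\item[(b)] the coefficient of $X^2YX^2Y^2(XY)^j$ is odd.
\end{itemize}
\end{lem}

\begin{proof}
We have
\[
u=X^2Y-2XYX+YX^2,\qquad v=Y^2X^2-X^2Y^2+2XYXY-2YXYX,
\]
and
\[
w_j=\sum_{a+b=j}(-1)^b\binom{j}{b}\cyc(u\,z^a\,v\,z^b).
\]
Every word of $z$, $u$, and $v$ contains both letters, so a run meets at most two of these factors. It has at most one letter in a factor $z$, and at most two in $u$ or $v$. This proves the bound on runs. It also shows that $X^4$ can occur only where $u$ and $v$ are adjacent. The part of $w_j$ beginning with $X^4$ is thus
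\[
X^4\bigl(Yz^jY^2-(-1)^jY^2z^jY\bigr),
\]
which gives (a).

For (b), reduce modulo 2, so that $u=X^2Y+YX^2$ and $v=X^2Y^2+Y^2X^2$. Written around a circle, the given word contains $X^2Y^2$ once and does not contain $Y^2X^2$. This fixes the position of $v$. The remaining word $(XY)^jX^2Y$ must come from $z^buz^a$. The factor $u$ must contain its only $X^2$ and be preceded by an even number of letters. So $b=j$ and $u$ contributes $X^2Y$, giving coefficient 1 modulo 2.
\end{proof}

\end{document}
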